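\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[Sign uncertainty and Fourier uniqueness]{Sign uncertainty and Fourier uniqueness for indefinite quadratic forms}
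\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Afkhami-Jeddi, Cohn, Hartman, and Tajdini conjectured that the auxiliary function in the spinning modular bootstrap for $c$ free bosons may be allowed to vanish at the origin. Amir and Hatziiliou found counterexamples that vanish at every vector of integral spin. We prove that for $c\geq 2$ there are no other counterexamples. We also extend the Fourier uniqueness theorems of Radchenko--Viazovska and Stoller to all indefinite quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Cohn and Elkies \cite{CE03} showed that the density of sphere packings can be bounded by means of a single function with sign conditions on itself and on its Fourier transform. For eigenfunctions of the Fourier transform, such conditions lead to the sign uncertainty principles of Bourgain, Clozel, and Kahane \cite{BCK10} and of Cohn and Gon\c{c}alves \cite{CG19}. Hartman, Maz\'a\v{c}, and Rastelli \cite{HMR19} identified the problem for the eigenvalue $-1$ with the modular bootstrap for free bosons, in the version that ignores spin.

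Afkhami-Jeddi, Cohn, Hartman, and Tajdini \cite{ACHT21} took spin into account. Their sign condition is imposed only where an indefinite quadratic form takes integer values, and it bounds the minimum of even unimodular lattices of signature $(c,c)$. The argument needs an auxiliary function $f$ with $f(0)>0$, whereas an optimal function is expected to vanish at the origin. They therefore conjectured \cite[\S 3.2]{ACHT21} that $f(0)\geq 0$ suffices as long as $f$ is not identically zero.

Recently, Amir and Hatziiliou \cite{AH26} showed that this is false as stated. They construct nonzero eigenfunctions that vanish at all vectors of integral spin, and such functions say nothing about any lattice. This leaves the conjecture undecided for the functions that give a nontrivial sum rule. We prove it for all of these when $c\geq2$. The examples in \cite{AH26} also raise the question of which families of hyperboloids determine a function together with its Fourier transform, and our second theorem deals with this.

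To state the results, we write $\e(z):=\exp(2\pi i z)$ and fix the following notation.

\begin{defi}
Let $r,s\geq 1$ and $V=\R^r\times\R^s$, with Euclidean norm $|\cdot|$. For $v=(v_+,v_-)$ and $w=(w_+,w_-)$ we set
\[
(v,w):=v_+\cdot w_+-v_-\cdot w_-,\qquad Q(v):=\tfrac12 (v,v),\qquad \Delta(v):=\tfrac12|v|^2 .
\]
The Fourier transform on the Schwartz space $\Sch(V)$ is $\widehat f(w):=\int_V f(v)\e(-(v,w))\,dv$. For $\alpha>0$ let $\Sigma_\alpha:=\{v\in V\mid Q(v)\in\alpha\Z\}$, and let $\Sigma:=\Sigma_1$.
\end{defi}

This transform differs from the Euclidean one by the reflection $w_-\mapsto -w_-$, which does not affect either of our theorems.

\begin{defi}\label{def_aux}
Let $r=s=c$ and $K:=\Or(c)\times\Or(c)$.

(a) A \emph{spectrum} is a tempered measure $\mu=\delta_0+\nu$ with $\widehat\mu=\mu$, where $\nu$ is a positive measure whose support is contained in $\Sigma\setminus\{0\}$. The minimum of $\Delta$ on $\supp\nu$ is denoted by $\gap(\mu)$.

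(b) An \emph{auxiliary function} for $D>0$ is a real $K$-invariant function $f\in\Sch(V)$ with
\[
\widehat f=-f,\qquad f(0)\geq 0,\qquad f(v)\geq 0\quad\text{for all } v\in\Sigma \text{ with } \Delta(v)\geq D .
\]
It is \emph{strict} if $f(0)>0$, and \emph{degenerate} if it vanishes on all of $\Sigma$.
\end{defi}

The counting measure of a \emph{Narain lattice}, that is, of an even unimodular lattice in $V$, is a spectrum. The primary fields of a compact unitary conformal field theory with current algebra $U(1)^c\times U(1)^c$ also define a spectrum; here $Q$ is the spin and $\Delta$ is the scaling dimension. Every spectrum and every auxiliary function satisfy the sum rule
\begin{equation}\label{eq_sumrule}
f(0)+\int f\,d\nu=0,
\end{equation}
since $\int f\,d\mu=\int\widehat f\,d\mu=-\int f\,d\mu$. Hence a strict auxiliary function for $D$ forces $\gap(\mu)<D$. This is the bound of \cite{ACHT21}.

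\begin{theo}\label{thm_main}
Let $c\geq2$, and suppose that there is a non-degenerate auxiliary function for $D$. Then every spectrum satisfies $\gap(\mu)\leq D$, and there is a strict auxiliary function for every $D'>D$.
\end{theo}

In particular, non-degenerate and strict auxiliary functions give the same optimal bound.

\begin{remark}
Our proof does not cover $c=1$, where the optimal bound is known to be $1/2$ by \cite{ACHT21}. We also do not compute the optimal bound for any $c$. For $c=2$, the value $2/3$ suggested by the numerical results in \cite{ACHT21} remains conjectural.
\end{remark}

Degenerate functions exist because the level sets that make up $\Sigma$ are too far apart. They disappear when the spacing is halved.

\begin{theo}\label{thm_unique}
Let $r,s\geq1$ and $\alpha,\beta>0$.
\begin{itemize}
\item[(a)] If $\alpha\beta\leq 1/4$, then every $f\in\Sch(V)$ is determined by the restrictions $f|_{\Sigma_\alpha}$ and $\widehat f|_{\Sigma_\beta}$.
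\item[(b)] If $\alpha\beta>1/4$ and $r+s$ is even, then both restrictions vanish for some nonzero $f\in\Sch(V)$.
\end{itemize}
\end{theo}

\begin{remark}
For a definite form and $\alpha=\beta=1/2$, the statement in (a) is due to Radchenko and Viazovska \cite{RV19} for even functions of one variable, and to Stoller \cite{Sto21} in higher dimension. We deduce (a) from an explicit interpolation formula, see Proposition \ref{prop_interpolation}. The case $r=s$, $\alpha=\beta=1$ of (b) follows from \cite{AH26}. We do not treat (b) for odd $r+s$.
\end{remark}

The paper is organized as follows. Section \ref{sec_prelim} collects what we need about the Weil representation and Kloosterman sums. In Section \ref{sec_sumrules}, we show that the small deformations of any spectrum cover all but a bounded part of $\Sigma$, and that no nontrivial sum rule has bounded support. Together with a duality argument, this gives Theorem \ref{thm_main}. Section \ref{sec_unique} contains the interpolation formula and the proof of Theorem \ref{thm_unique}.

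\section{Notation and preliminaries}\label{sec_prelim}

For $b\in\R$ and $y>0$ we consider the matrices
\[
n(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
d(y):=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
If $r+s$ is even, the Weil representation (see \cite{LV80}) is the continuous representation $\omega$ of $\SL_2(\R)$ on $\Sch(V)$ given by
\begin{equation}\label{eq_weil}
\omega(n(b))\varphi=\e(bQ)\varphi,\qquad
\bigl(\omega(d(y))\varphi\bigr)(v)=y^{(r+s)/4}\varphi(y^{1/2}v),\qquad
\omega(S)\varphi=\e\Bigl(\frac{s-r}{8}\Bigr)\widehat\varphi .
\end{equation}
A product of Hermite functions of degree $j$ in $v_+$ and degree $k$ in $v_-$ is an eigenvector of $\SO(2)$ of weight $(r-s)/2+j-k$. Since $r,s\geq1$, the group $\SO(2)$ therefore fixes a nonzero vector in $\Sch(V)$.

Let $\Gamma:=\SL_2(\Z)$ and $\Gamma_\infty:=\{\pm n(b)\mid b\in\Z\}$. To a spectrum $\mu$ and $\varphi\in\Sch(V)$ we attach the theta function
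\[
\vartheta(g):=\int\omega(g)\varphi\,d\mu\qquad(g\in\SL_2(\R)).
\]
It is left invariant under $n(1)$ because $\supp\mu\subset\Sigma$, and under $S$ because $\widehat\mu=\mu$. Hence $\vartheta(\gamma g)=\vartheta(g)$ for all $\gamma\in\Gamma$.

For $q\geq 1$ and $\ell,j\in\Z$ let
\[
\operatorname{Kl}(\ell,j;q):=\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\e\Bigl(\frac{\ell a+j\bar a}{q}\Bigr),\qquad\text{where } a\bar a\equiv1\pmod q,
\]
and let $\sigma_k(m)$ be the sum of the $k$-th powers of the positive divisors of $m$. We use Weil's bound \cite[Corollary 11.12]{IK04} in the form
\begin{equation}\label{eq_kloosterman}
|\operatorname{Kl}(\ell,j;q)|\leq\sigma_0(q)\gcd(\ell,q)^{1/2}q^{1/2}.
\end{equation}
For $\ell\neq0$ and $c\geq2$, the Ramanujan sums satisfy
\begin{equation}\label{eq_ramanujan}
|\operatorname{Kl}(\ell,0;q)|\leq\gcd(\ell,q),\qquad
\sum_{q\geq1}\frac{\operatorname{Kl}(\ell,0;q)}{q^c}=\frac{\sigma_{1-c}(\ell)}{\zeta(c)}\geq\frac1{\zeta(2)} .
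\end{equation}

In Sections \ref{sec_sumrules} and \ref{sec_unique} we split off a hyperbolic plane, always in the same way.

\begin{remark}\label{rem_split}
Write the first coordinates of $v_+$ and $v_-$ as $(u+u')/\sqrt2$ and $(u-u')/\sqrt2$, and collect the remaining ones in $z\in V_0:=\R^{r-1}\times\R^{s-1}$. Then $v=(u,z,u')$, and
\[
Q(v)=uu'+Q(z),\qquad \Delta(v)=\tfrac12(u^2+u'^2)+\Delta(z).
\]
This decomposition, and the partial Fourier transform in $u'$ that we use later, are standard tools for indefinite theta series; see Borcherds \cite[\S 5]{Bor98}.
\end{remark}

Let $\Or(V)$ be the orthogonal group of $Q$, and let $\|\cdot\|$ be the operator norm with respect to $|\cdot|$. Nearby vectors on a level set of $Q$ differ by an element of $\Or(V)$ of small distortion:

\begin{lemma}\label{lem_move}
Let $0<\eps\leq1/4$ and $v,v_0\in V$ with $v_0\neq 0$, $Q(v)=Q(v_0)$ and $|v-v_0|\leq\eps|v_0|$. Then there is $h\in\Or(V)$ with $hv=v_0$ and $\|h^{-1}\|\leq(1+2\eps)/(1-2\eps)$.
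\end{lemma}

\begin{proof}
Put $p:=v_0+v$, $p^*:=(p_+,-p_-)$ and $p':=v_0-v$, so that $(p,p^*)=|p|^2$ and $(p,p')=0$. The map
\[
X(w):=\frac{(w,p^*)\,p'-(w,p')\,p^*}{|p|^2}
\]
is skew with respect to $(\cdot,\cdot)$. It satisfies $X(p)=p'$ and $\|X\|\leq 2|p'|/|p|\leq2\eps$. The equation $X(p)=p'$ says that $(1+X)v=(1-X)v_0$, so we can take $h:=(1-X)^{-1}(1+X)$.
\end{proof}

\section{Sum rules for indefinite theta series}\label{sec_sumrules}

In this section $r=s=c\geq2$.

\subsection{The support of a spectrum}

For a lattice, the next statement is an application of Kloosterman's refinement of the circle method \cite{Klo27}; compare Heath-Brown \cite{HB96}. We need it for an arbitrary spectrum and uniformly in the spin, so we give a proof that uses only the modularity of $\vartheta$ and the gap.

\begin{prop}\label{prop_dense}
Let $\mu$ be a spectrum and $0<\eps\leq1/4$. For every $v_0\in\Sigma$ with $|v_0|$ sufficiently large, there is $v\in\supp\mu$ with $Q(v)=Q(v_0)$ and $|v-v_0|\leq\eps|v_0|$.
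\end{prop}

\begin{proof}
Put $R:=|v_0|^2>2$ and $\ell:=Q(v_0)\in\Z$, so $|\ell|\leq R/2$. Fix a smooth function $\eta\geq0$ supported in the unit ball with $\eta(0)>0$, and set
\[
\varphi(v):=\eta\bigl((v-R^{-1/2}v_0)/\eps\bigr),\qquad N:=\int_{\{Q=\ell\}}\varphi(R^{-1/2}v)\,d\mu(v).
\]
It suffices to show that $N>0$ for large $R$. As $R^{-1/2}v_0$ lies on the unit sphere, $\varphi$ varies in a compact subset of $\Sch(V)$. Implied constants may depend on $c,\mu,\eps,\eta$, but not on $v_0$.

On the support of $\varphi$ we have $|\nabla Q|\geq3/4$. Hence the image of $\varphi(v)\,dv$ under $Q$ has a smooth density $J$ whose support and derivatives are bounded uniformly in $v_0$. Consequently,
\[
\Phi(t):=\int_V\varphi(v)\e(tQ(v))\,dv=\int_\R J(b)\e(tb)\,db\ll_A(1+|t|)^{-A}
\]
for every $A$. The value $J(\ell/R)=J(Q(R^{-1/2}v_0))$ is positive and depends continuously on the unit vector $R^{-1/2}v_0$, so $J(\ell/R)\gg1$.

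With $g_b:=n(b)d(1/R)$, formula \eqref{eq_weil} gives
\begin{equation}\label{eq_N}
N=R^{c/2}\int_0^1\vartheta(g_b)\e(-\ell b)\,db .
\end{equation}
We dissect this integral smoothly. Choose a smooth function $\chi$ with $\chi(y)=0$ for $y\leq1/2$ and $\chi(y)>0$ for $y>1/2$, and define on the upper half-plane
\[
\psi(\tau):=\chi(\Im\tau)\Big/\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(\Im\gamma\tau).
\]
Then $\sum_{\Gamma_\infty\backslash\Gamma}\psi(\gamma\tau)=1$. The function $\psi(x+iy)$ is smooth and $1$-periodic in $x$, vanishes for $y\leq1/2$, and equals $1$ for $y\geq2$. Therefore
\begin{equation}\label{eq_psi}
\psi(x+iy)=\sum_{k\in\Z}\psi_k(y)\e(kx)\qquad\text{with}\qquad\sup_{y>0}\sum_{k\in\Z}|\psi_k(y)|<\infty .
\end{equation}

We insert this partition of unity at $\tau=b+i/R$ into \eqref{eq_N} and unfold. The trivial coset does not contribute since $R>2$. The other cosets have representatives $\gamma$ with bottom row $(q,-a)$, where $q\geq1$ and $\gcd(a,q)=1$, and upper left entry $-\bar a$. For $b=a/q+t/R$ we have
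\[
\gamma g_b=n(-\bar a/q)\,h_{q,t},\qquad h_{q,t}:=d(R/q^2)\,S\,n(t).
\]
Write $h_{q,t}\,i=x+iy$. This point does not depend on $a$, and $y=R/(q^2(1+t^2))$. In particular, only $q\leq P:=\sqrt{2R}$ contribute, and we obtain
\begin{multline}\label{eq_unfolded}
N=R^{c/2-1}\sum_{q\leq P}\int_\R\e(-\ell t/R)\int\bigl(\omega(h_{q,t})\varphi\bigr)(w)\\
\cdot\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\psi\Bigl(x-\frac{\bar a}{q}+iy\Bigr)\e\Bigl(-\frac{\ell a+Q(w)\bar a}{q}\Bigr)\,d\mu(w)\,dt .
\end{multline}
Let $M(q):=\max_{j\in\Z}|\operatorname{Kl}(\ell,j;q)|$. As $Q(w)\in\Z$, the sum over $a$ is $O(M(q))$ by \eqref{eq_psi}. The same holds with $\psi-1$ in place of $\psi$.

Consider first the contribution of $\nu$. Writing $h_{q,t}=n(x)d(y)\kappa$ with $\kappa$ in the compact group $\SO(2)$, we find
\[
\bigl|\bigl(\omega(h_{q,t})\varphi\bigr)(w)\bigr|\ll_A y^{c/2}(1+y|w|^2)^{-A}.
\]
Since $\nu$ is tempered and supported away from $0$, the integral of this over $\nu$ is $O(1)$ for $y\geq1/2$. The condition $y\geq 1/2$ confines $t$ to an interval of length at most $2P/q$. So $\nu$ contributes $O(E)$ to \eqref{eq_unfolded}, where
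\[
E:=R^{(c-1)/2}\sum_{q\leq P}\frac{M(q)}q .
\]

For the contribution of $\delta_0$, note that $(\omega(h_{q,t})\varphi)(0)=R^{c/2}q^{-c}\Phi(t)$. We replace $\psi$ by $1$. This changes the integrand only where $y<2$, so the error is
\[
\ll R^{c-1}\sum_{q\leq P}\frac{M(q)}{q^c}\int_{1+t^2>R/(2q^2)}|\Phi(t)|\,dt
\ll R^{c-1}\sum_{q\leq P}\frac{M(q)}{q^c}\Bigl(\frac{q^2}R\Bigr)^{(c-1)/2}=E .
\]
By Fourier inversion we arrive at
\begin{equation}\label{eq_asymptotic}
N=R^{c-1}J(\ell/R)\sum_{q\leq P}\frac{\operatorname{Kl}(\ell,0;q)}{q^c}+O(E).
\end{equation}

Let $\ell\neq0$. We have $\sum_{q>P}\gcd(\ell,q)q^{-2}\ll\sigma_0(\ell)/P$, so by \eqref{eq_ramanujan} the sum in \eqref{eq_asymptotic} is at least $1/\zeta(2)-o(1)$. Moreover, \eqref{eq_kloosterman} and the divisor bound give
\[
\sum_{q\leq P}\frac{M(q)}q\ll\sigma_0(\ell)\,P^{1/2}\max_{q\leq P}\sigma_0(q)\ll R^{1/3}.
\]
Since $c\geq 2$, this shows that $E=o(R^{c-1})$.

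Let $\ell=0$. The bound $M(q)\leq q$ gives $E\ll R^{c/2}$. Now $\operatorname{Kl}(0,0;q)$ is Euler's totient function. So the sum in \eqref{eq_asymptotic} is at least $1$, which suffices for $c\geq3$, and for $c=2$ it is $\gg\log R$. In all cases $N>0$ for large $R$.
\end{proof}

\subsection{Sum rules with bounded support}

By \eqref{eq_sumrule}, an auxiliary function sums to zero over every Narain lattice. We show that this is impossible for a function whose restriction to $\Sigma$ is nonzero and has bounded support.

\begin{prop}\label{prop_bounded}
Let $f\in\Sch(V)$ be $K$-invariant with $\sum_{v\in\Lambda}f(v)=0$ for every Narain lattice $\Lambda$. If there is $C>0$ such that $f(v)=0$ for all $v\in\Sigma$ with $|v|>C$, then $f$ vanishes on $\Sigma$.
\end{prop}

\begin{proof}
Assume that it does not. In the coordinates of Remark \ref{rem_split}, let $\rho_0$ be the supremum of $|u|$ over all $v\in\Sigma$ with $f(v)\neq0$. It is finite, and it is positive by continuity and $K$-invariance. Fix $\rho>\rho_0/2$. We will show that $f$ vanishes at all points of $\Sigma$ with $u=\rho$. As $f$ is even, this contradicts the definition of $\rho_0$.

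For a Narain lattice $\Lambda_0\subset V_0$ and $A\in V_0$, the vectors
\[
\Bigl(\rho k,\ z+kA,\ \frac{j-(z,A)-kQ(A)}{\rho}\Bigr)\qquad(j,k\in\Z,\ z\in\Lambda_0)
\]
form a Narain lattice in $V$, because $Q$ takes the value $jk+Q(z)$ on them. We sum $f$ over this lattice. The terms with $|k|\geq2$ vanish, and those with $k=-1$ give the same total as those with $k=1$. Thus
\begin{equation}\label{eq_wilson}
\sum_{\substack{z\in\Lambda_0\\ |z|\leq C}}\ \sum_{j\in\Z}f\Bigl(0,z,\frac{j-(z,A)}\rho\Bigr)+2\sum_{z\in\Lambda_0}\Psi(z+A)=0,
\end{equation}
where
\[
\Psi(z):=\sum_{\ell\in\Z}f\Bigl(\rho,z,\frac{\ell-Q(z)}{\rho}\Bigr)
\]
is a continuous function on $V_0$ with compact support.

We compare Fourier coefficients in $A\in V_0/\Lambda_0$. The term indexed by $z$ in the first sum of \eqref{eq_wilson} is a $1$-periodic function of $(z,A)$, so its frequencies lie in $\Z z$. Hence $\widehat\Psi(\xi)=0$ for every primitive $\xi\in\Lambda_0$ with $|\xi|>C$.

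Since $c\geq2$, the standard Narain lattice in $V_0$ contains a hyperbolic plane and so represents every integer primitively. By Witt's theorem, every $\xi\neq0$ with $Q(\xi)\in\Z$ is therefore primitive in some $\Lambda_0$. Now take any $\xi\in V_0$ with $Q(\xi)\neq0$. The entire function $t\mapsto\widehat\Psi(t\xi)$ has exponential type and vanishes at $t=(m/|Q(\xi)|)^{1/2}$ for all large integers $m$. By Jensen's formula it is zero. It follows that $\Psi=0$.

It remains to separate the spins. By $K$-invariance, we can write $f(v)=f_\ell(\Delta(v))$ for $Q(v)=\ell$. Here $f_\ell$ is continuous on $[|\ell|,\infty)$, smooth in the interior, and has bounded support. The set $L$ of integers $\ell$ with $f_\ell\neq0$ is finite. For $z\in V_0$ put
\[
b:=Q(z),\qquad a:=\frac{\rho^2}2+\Delta(z)+\frac{b^2}{2\rho^2}.
\]
The pairs $(a,b)$ fill the closure of $\Omega:=\{a>\rho^2/2+|b|+b^2/(2\rho^2)\}$, and the equation $\Psi=0$ reads
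\[
\sum_{\ell\in L}f_\ell\Bigl(a-\frac{\ell b}{\rho^2}+\frac{\ell^2}{2\rho^2}\Bigr)=0 .
\]
Fix $\ell\in L$ and apply the operator $\prod_{\ell'\in L\setminus\{\ell\}}(\partial_b+\ell'\rho^{-2}\partial_a)$ on $\Omega$. It annihilates all other terms. So the derivative of order $|L|-1$ of $f_\ell$ vanishes on the range of its argument, which is an open half-line. A polynomial with bounded support on a half-line is zero. By continuity, $f$ vanishes at every point with $u=\rho$ and $Q=\ell$.
\end{proof}

\subsection{Duality}

The absence of a duality gap for the Cohn--Elkies bound was shown by Cohn, de Laat, and Salmon \cite{CLS22}. We need the following counterpart with spin.

\begin{prop}\label{prop_duality}
Let $D>0$. If there is no strict auxiliary function for $D$, then there is a spectrum with $\gap(\mu)\geq D$.
\end{prop}

\begin{proof}
Let $X:=\{v\in\Sigma\mid\Delta(v)\geq D\}$ and $W(v):=(1+|v|)^{-2c-1}$. Let $\mathcal E$ be the space of real $K$-invariant $f\in\Sch(V)$ with $\widehat f=-f$. For $f\in\mathcal E$ we put $f^-:=\max(-f,0)$ and $m(f):=\sup_X f^-/W$. We first show that there is a constant $C$ with
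\begin{equation}\label{eq_slater}
f(0)\leq C\,m(f)\qquad\text{for all }f\in\mathcal E .
\end{equation}
Choose $\delta>0$ and a Schwartz function $k\geq0$ such that $\widehat k$ is supported in $\{\Delta<D\}$ and $k\geq1$ on $[0,\delta]^{2c}$. For $j\in\delta\Z^{2c}$ let $m_j$ be the supremum of $f^-$ on $X\cap(j+[0,\delta]^{2c})$, or $0$ if this set is empty. The $m_j$ decay rapidly, so the $K$-average $h$ of $\sum_jm_jk(\cdot-j)$ is a Schwartz function. It satisfies $h\geq0$ on $V$, as well as $h\geq f^-$ and $\widehat h=0$ on $X$. Moreover $\int h\leq C\,m(f)$ with $C$ independent of $f$. Thus $f+h-\widehat h$ lies in $\mathcal E$ and is nonnegative on $X$. By assumption its value at $0$ is at most $0$, which gives \eqref{eq_slater}.

Let $\mathcal M$ be the set of positive measures $\nu$ on $X$ with $\int W\,d\nu\leq C$. It is convex and vaguely compact. For $f\in\mathcal E$, the function
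\[
L_f(\nu):=f(0)+\int f\,d\nu
\]
is continuous on $\mathcal M$, and its minimum is $f(0)-C\,m(f)\leq0$. Given $f_1,\dots,f_n\in\mathcal E$, the image of $\mathcal M$ under $(L_{f_1},\dots,L_{f_n})$ is a compact convex subset of $\R^n$. It contains the origin, since otherwise $L_f>0$ on $\mathcal M$ for some linear combination $f$ of the $f_i$. By compactness, there is $\nu\in\mathcal M$ with $L_f(\nu)=0$ for all $f\in\mathcal E$, and by averaging we may take $\nu$ to be $K$-invariant.

Then $\mu:=\delta_0+\nu$ annihilates $\varphi-\widehat\varphi$ for every real $K$-invariant $\varphi\in\Sch(V)$. As $\mu$ is $K$-invariant, this implies $\widehat\mu=\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Let $f$ be an auxiliary function for $D$, and let $\mu$ be a spectrum with $\gap(\mu)>D$. We show that $f$ is degenerate. Choose $0<\eps\leq1/4$ with
\[
\Bigl(\frac{1-2\eps}{1+2\eps}\Bigr)^2\gap(\mu)\geq D,
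\]
and let $v_0\in\Sigma$ with $|v_0|$ large. By Proposition \ref{prop_dense} and Lemma \ref{lem_move}, there is $h\in\Or(V)$ with $\|h^{-1}\|\leq(1+2\eps)/(1-2\eps)$ such that $v_0$ lies in the support of the image measure $h_*\mu$. Since $\Or(V)$ preserves $\Sigma$ and commutes with the Fourier transform, $h_*\mu$ is a spectrum. Its gap is at least $D$.

So $f$ is nonnegative on the support of $h_*\mu$, and its integral vanishes by \eqref{eq_sumrule}. Hence $f(v_0)=0$. We have shown that $f$ vanishes on $\Sigma$ outside a bounded set. By Proposition \ref{prop_bounded}, it is degenerate.

This proves the first assertion. The second follows from the first by applying Proposition \ref{prop_duality} to $D'$. \qed

\section{Fourier uniqueness for hyperboloids}\label{sec_unique}

We return to an arbitrary signature $(r,s)$ with $r,s\geq1$. A dilation of $f$ changes $\alpha$ and $\beta$ but not their product, so we assume that $\alpha=\beta=1/\lambda$. Let $T$ be multiplication by $\e(\lambda Q)$, and define $T'$ by $\widehat{T'f}=T\widehat f$.

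\subsection{An interpolation formula}

Let $\mathcal H:=L^2(V_0)$, which is $\C$ if $r=s=1$, and let $\mathcal F_0$ be the Fourier transform on $\mathcal H$. We identify $f\in\Sch(V)$ with its partial Fourier transform
\[
F(u,t)(z):=\int_\R f(u,z,u')\e(-tu')\,du',
\]
a continuous and rapidly decreasing function $F:\R^2\to\mathcal H$. Under this identification, $\widehat f$ corresponds to $(u,t)\mapsto\mathcal F_0F(-t,u)$, and
\begin{equation}\label{eq_shears}
(TF)(u,t)=U\,F(u,t-\lambda u),\qquad (T'F)(u,t)=U'F(u+\lambda t,t).
\end{equation}
Here $U$ is multiplication by $\e(\lambda Q(z))$ and $U':=\mathcal F_0^{-1}U\mathcal F_0$. Both are unitary, so \eqref{eq_shears} defines isometries of $L^1(\R^2;\mathcal H)$.

For $u\neq0$, Poisson summation in $u'$ gives
\begin{equation}\label{eq_poisson}
\sum_{k\in\Z}(T^kF)(u,t)(z)=\frac1{\lambda|u|}\sum_{u':\,(u,z,u')\in\Sigma_{1/\lambda}}f(u,z,u')\e(-tu')=:(\Pi f)(u,t)(z).
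\end{equation}
Applying this to $\widehat f$, we obtain for $t\neq0$
\begin{equation}\label{eq_poisson_dual}
\sum_{k\in\Z}(T'^kF)(u,t)=\mathcal F_0^{-1}(\Pi\widehat f\,)(t,-u).
\end{equation}
Both series converge absolutely in $\mathcal H$.

\begin{defi}
Let $\mathcal C:=\{|t|<|u|\}$ and $\mathcal C':=\{|u|<|t|\}$. For $f\in\Sch(V)$ and $H\in L^1(\R^2;\mathcal H)$ we set
\[
G_f(u,t):=\begin{cases}(\Pi f)(u,t)&\text{on }\mathcal C,\\ \mathcal F_0^{-1}(\Pi\widehat f\,)(t,-u)&\text{on }\mathcal C',\end{cases}
\qquad
\mathcal RH:=\begin{cases}\sum_{k\neq0}T^kH&\text{on }\mathcal C,\\ \sum_{k\neq0}T'^kH&\text{on }\mathcal C'.\end{cases}
\]
\end{defi}

The function $G_f$ depends only on the restrictions of $f$ and $\widehat f$ to $\Sigma_{1/\lambda}$.

\begin{prop}\label{prop_interpolation}
Let $\lambda\geq2$. Then $\mathcal R$ is a contraction of $L^1(\R^2;\mathcal H)$, and for every $f\in\Sch(V)$ we have
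\[
F=\sum_{j\geq0}(-\mathcal R)^jG_f .
\]
For every $\eps>0$, the series converges in the $L^1$-norm on the set where $\bigl||u|-|t|\bigr|\geq\eps$.
\end{prop}

\begin{proof}
For $\eps,Y\geq0$ let $B(\eps,Y)$ be the set of $(u,t)$ with $\bigl||u|-|t|\bigr|\geq\eps$ and $\max(|u|,|t|)\geq Y$. If $(u,t)\in\mathcal C\cap B(\eps,Y)$ and $k\neq0$, then
\[
|t-k\lambda u|\geq|u|+(|u|-|t|).
\]
So the shear $(u,t)\mapsto(u,t-k\lambda u)$ maps $\mathcal C\cap B(\eps,Y)$ into $\mathcal C'\cap B(\eps,Y+\eps)$. The shears preserve area. Their images are disjoint, because the intervals of slopes $(-k\lambda-1,-k\lambda+1)$ are disjoint. The same holds with the two cones interchanged. By \eqref{eq_shears} we obtain
\begin{equation}\label{eq_escape}
\int_{B(\eps,Y)}\|\mathcal RH\|_{\mathcal H}\leq\int_{B(\eps,Y+\eps)}\|H\|_{\mathcal H}.
\end{equation}
The case $\eps=Y=0$ is the first claim.

By \eqref{eq_poisson} and \eqref{eq_poisson_dual} we have $G_f=F+\mathcal RF$, and hence
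\[
F-\sum_{j=0}^{m-1}(-\mathcal R)^jG_f=(-\mathcal R)^mF .
\]
Iterating \eqref{eq_escape}, we see that the $L^1$-norm of the right-hand side on $B(\eps,0)$ is at most the integral of $\|F\|_{\mathcal H}$ over $B(\eps,m\eps)$. For $\eps>0$ this tends to $0$ as $m\to\infty$.
\end{proof}

\begin{remark}
For $\lambda=2$, the series is a sum over reduced words in the two standard generators of $\Gamma(2)$. Sums of this kind occur in Stoller's formula \cite{Sto21} for definite forms in at least five variables. The operator $\mathcal R$ is a two-dimensional relative of the transfer operators of Hedenmalm and Montes-Rodr\'iguez \cite{HM11}. In our setting, convergence comes from the decay of $F$ on $\R^2$ and needs no condition on the dimension.
\end{remark}

\subsection{Proof of Theorem \ref{thm_unique}}

The condition $\alpha\beta\leq1/4$ means $\lambda\geq2$, so (a) follows from Proposition \ref{prop_interpolation}.

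For (b) we have $0<\lambda<2$. By \eqref{eq_weil}, we have $T'T=\omega(g)$ with
\[
g=S^{-1}n(\lambda)S\,n(\lambda)=\begin{pmatrix}1&\lambda\\-\lambda&1-\lambda^2\end{pmatrix}.
\]
The trace of $g$ lies in $(-2,2)$, so $g$ is conjugate in $\SL_2(\R)$ to an element of $\SO(2)$. We saw in Section \ref{sec_prelim} that $\SO(2)$ fixes a nonzero Schwartz function. Hence there is $\varphi\in\Sch(V)\setminus\{0\}$ with $T\varphi=T'^{-1}\varphi$. Put $f:=T\varphi-\varphi$. Then
\[
f=\bigl(\e(\lambda Q)-1\bigr)\varphi\neq0\qquad\text{and}\qquad\widehat f=\bigl(\e(-\lambda Q)-1\bigr)\widehat\varphi,
\]
and both functions vanish on $\Sigma_{1/\lambda}$. \qed

\end{document}
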